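\documentclass[12pt]{amsart}
\usepackage{amssymb}
\calclayout
\newtheorem{dummy}{anything}[section]
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{corb}{Corollary B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[dummy]{Remark}

\newcommand{\bZ}{\mathbf Z}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bF}{\mathbf F}
\newcommand{\Zhat}{\widehat{\bZ}}
\newcommand{\Qhat}{\widehat{\bQ}}
\newcommand{\cy}[1]{\bZ/{#1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\len}{len}
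\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Products of periodic groups]
{Free Actions of Products of Periodic Groups:\\ the Exact Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For finite groups $G_1$ and $G_2$ with periodic cohomology, we find all $n$ such that $G_1\times G_2$ acts freely on $S^n\times S^n$ preserving orientation. Both periods must divide $n+1$, and this suffices for a smooth action, apart from an arithmetic obstruction when $n\equiv 3\md 8$. For three or more factors the obstruction disappears.
\end{abstract}
\maketitle

\section*{Introduction}

There are several obstructions to a free action of a finite group with periodic cohomology on a sphere of given dimension. In this paper we determine what remains of them when a product of such groups acts on a product of spheres. With three or more factors nothing remains. With two factors one obstruction is left, and it lies in ray class groups of real abelian fields.

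\smallskip
The \emph{period} of a periodic group $G$ is the least even $q>0$ with $H^q(G;\bZ)\cong\cy{|G|}$. Swan \cite{swan1} showed that $G$ acts freely on a finite-dimensional complex homotopy equivalent to $S^n$ whenever $q$ divides $n+1$. For actions on $S^n$ itself, Milnor \cite{milnor} excluded the dihedral groups $D_p$ of order $2p$, and Lee \cite{lee} excluded a second family when $n\equiv3\md8$. Madsen, Thomas and Wall \cite{mtw} proved that Milnor's restriction is the only one if we may choose $n$. In the period dimension the problem also involves number theory (see \cite{madsen}, \cite{survey}).

Stein \cite{stein} found free piecewise linear actions of $(D_p)^k$ on $(S^n)^k$ for all $k\geq2$ and $n\equiv3\md4$ (see also \cite{davis2}). Hambleton \cite{ham} then proved that any product of two periodic groups acts freely and smoothly on $S^n\times S^n$ for \emph{some} $n$. He obtained the same result for $k\geq4$ factors, and for three factors up to connected sum with a Kervaire sphere. Other rank two groups are treated in \cite{adem-smith}, \cite{hu} and \cite{uy}.

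\smallskip
To describe the set of all possible $n$, we need some notation. A \emph{quaternion group} is a generalized quaternion group $Q(2^r)$, $r\geq3$. Let $H=\cy m\rtimes P$, where $m>1$ is odd, $P$ is a cyclic or quaternion $2$-group, and some element of $P$ inverts $\cy m$. Let $P_0$ be the kernel of the action of $P$. We say that $H$ has \emph{dihedral type} if $P_0=1$, and \emph{Lee type} if $P_0$ is not cyclic. In the first case $P$ is cyclic. In the second, $P_0$ is a quaternion group of index two in $P$.

A subgroup $\Gamma=H\times H'$ of $G_1\times G_2$, with $H$ in either factor and $H'$ in the other, is \emph{critical} if
\begin{enumerate}
\item[(I)] $H$ has dihedral or Lee type, and $H'$ is a quaternion group; or
\item[(II)] $H=\cy m\rtimes P$ and $H'=\cy{m'}\rtimes P'$ have Lee type, and $|P|\geq|P'|$.
\end{enumerate}
In case (I) put $m'=1$ and $P'=P_0'=H'$. In both cases put $Q=P_0'$, and let $F(\Gamma)$ be the totally real field
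$$F(\Gamma)=\bQ(\zeta_m)^P\cdot\bQ(\zeta_{m'})^{P'}\cdot\bQ\big(\cos(4\pi/|Q|)\big).$$
We call $\Gamma$ \emph{admissible} if there is a totally positive $\beta\in F(\Gamma)$ which has odd valuation at every prime over $2$, has even valuation at all other primes, and is a local square at every prime dividing $mm'$. Equivalently, the product of the primes over $2$ is a square in the narrow ray class group modulo $mm'$.

\begin{thma}
Let $G_1$ and $G_2$ be finite groups with periodic cohomology, with $|G_1\times G_2|>2$, and let $n\geq1$. The following are equivalent.
\begin{enumerate}
\item[(a)] $G_1\times G_2$ acts freely and smoothly on $S^n\times S^n$, preserving orientation.
\item[(b)] $G_1\times G_2$ acts freely, by orientation-preserving homeomorphisms, on a closed manifold homotopy equivalent to $S^n\times S^n$.
\item[(c)] Both periods divide $n+1$, and if $n\equiv3\md8$ then every critical subgroup is admissible.
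\end{enumerate}
\end{thma}

In particular, if $q$ is the least common multiple of the periods, then the least possible $n$ is $q-1$ or $7$. Condition (c) often reduces to a congruence.

\begin{corb}
Let $p$ denote an odd prime.
\begin{enumerate}
\item Suppose that both periods divide $n+1$, and that neither group contains $Q(16)$. Then \textup{(a)} fails if and only if $n\equiv3\md8$, one factor contains $Q(8)$, and the other contains $D_p$ for some $p\equiv\pm3\md8$.
\item If $p\equiv3\md4$ and $n\equiv3\md8$, then \textup{(a)} holds for $D_p\times Q(2^r)$ if and only if $p\equiv-1\md{2^r}$.
\item $D_3\times SL_2(5)$ acts freely on $S^n\times S^n$ if and only if $n\equiv7\md8$, with no assumption about orientation.
\end{enumerate}
\end{corb}

For example, $D_7\times Q(8)$ acts freely on $S^3\times S^3$ preserving orientation, but $D_3\times Q(8)$ and $D_7\times Q(16)$ do not. We do not classify the orientation-reversing actions in general. For longer products, including $k=3$, the answer is simpler.

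\begin{thmc}
Let $k\geq3$. A non-trivial product $G_1\times\dots\times G_k$ of finite groups with periodic cohomology acts freely, smoothly and homologically trivially on the standard product $(S^n)^k$ if and only if every period divides $n+1$.
\end{thmc}

As in \cite{stein} and \cite{ham}, the actions come from surgery on a product of Swan complexes, although our factors need not be finite. We express the obstruction as a semicharacteristic (see \cite{lee}, \cite{davis1}) of one factor multiplied by a Reidemeister torsion of the other. For the converse, which allows any homotopy type, we take $\beta$ to be the torsion of a bordism. Earlier uses of torsion modulo squares include \cite{cs}, \cite{madsen} and, for symplectic local systems, \cite{av}.

\section{Torsion complexes and products}

We use the symmetric and quadratic Poincar\'e complexes of Ranicki \cite{ats}, over group rings of finite groups with the involution $g\mapsto g^{-1}$. Complexes are bounded and finitely generated projective. Negative degrees are allowed, so dimensions matter only modulo $4$. The \emph{class} $[C]\in K_0$ is the unreduced Euler characteristic. A cobordism is \emph{round} if its class is zero, and a \emph{torsion complex} is one with finite homology. We need three standard facts.

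\begin{enumerate}
\item[(F1)] Projective $\bZ\Gamma$-modules are locally free, and $K_0(\Zhat_\ell\Gamma)\to K_0(\Qhat_\ell\Gamma)$ is injective (Swan, see \cite[\S32]{cr}).
\item[(F2)] Odd-dimensional quadratic Poincar\'e complexes bound over semisimple rings \cite{semisimple}, and hence over $\Zhat_\ell\Gamma$ by reduction modulo the radical \cite{wallherm}.
\item[(F3)] For an order $\Lambda$ with involution there is a localization exact sequence \cite[Ch.~3]{exact}
$$L^{d+1}(\Lambda\otimes\bQ)\to L^d(\text{torsion complexes})\to L^d(\Lambda)\to L^d(\Lambda\otimes\bQ).$$
Here we use projective complexes over $\bZ\Gamma$, and free complexes over $\ell$-adic orders and over $\Lambda\otimes\bQ$. A torsion Poincar\'e complex or pair over $\bZ\Gamma$ is the same as a finite family of such objects over the rings $\Zhat_\ell\Gamma$.
\end{enumerate}

A cobordism of dimension $0\md4$ can be changed by adding non-singular forms, or hyperbolic complexes of any class $y+y^*$. Thus a symmetric cobordism can be given rank zero. Since every $\bQ\Gamma$-module has an invariant inner product, every Poincar\'e complex of dimension $3\md4$ over $\bQ\Gamma$ bounds roundly.

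The Grothendieck group $\cT_\ell(\Gamma)$ of torsion complexes over $\Zhat_\ell\Gamma$ fits into an exact sequence
$$K_1(\Zhat_\ell\Gamma)\to K_1(\Qhat_\ell\Gamma)\xrightarrow{\ \partial_\ell\ }\cT_\ell(\Gamma)\to0 .$$
Following Fr\"ohlich \cite{frohlich}, we use determinants to identify $K_1(\Qhat_\ell\Gamma)$ with the group of Galois-equivariant functions $h$ from irreducible characters to $\overline{\bQ}_\ell^{\times}$. These extend multiplicatively to virtual characters. Similarly, $K_1(\bQ\Gamma)$ consists of the equivariant $\overline{\bQ}^{\times}$-valued functions which are totally positive at symplectic characters.

We call $h\in K_1(\Qhat_\ell\Gamma)$ \emph{hermitian} if $h(\bar\chi)=h(\chi)$ for all $\chi$, and $h(\chi)$ is a square in $\Qhat_\ell(\chi)$ for every irreducible symplectic $\chi$. Let $\cH_\ell(\Gamma)\subseteq\cT_\ell(\Gamma)$ be the image of the hermitian functions.

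\begin{lemma}\label{lem: herm}
$\cH_\ell(\Gamma)$ is the set of classes of symmetric torsion Poincar\'e complexes of dimension $3\md4$ which bound roundly over $\Zhat_\ell\Gamma$. Each of its elements is also the class of a quadratic torsion Poincar\'e complex of this dimension.
\end{lemma}

\begin{proof}
We first check that the determinants of non-singular hermitian matrices over $\Qhat_\ell\Gamma$ generate exactly the hermitian functions. This is clear for a pair of simple factors exchanged by the involution. For a symplectic factor the determinant is the square of a Pfaffian, and the elements $y\bar y$ give all squares. For a unitary factor, or a split orthogonal factor, we scale one entry of a diagonal form. For a non-split orthogonal factor the diagonal entries are pure quaternions. Their reduced norms fill all square classes but one, and there are at least four classes, so the ratios generate the multiplicative group of the centre.

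By (F3), a torsion complex which bounds roundly is torsion cobordant to the boundary of a hermitian matrix $a$ with denominators cleared. This boundary has class $\pm\partial_\ell\det a$, and a torsion cobordism changes the class by some $\partial_\ell(h\bar h)$. Conversely, after multiplying $a$ by an even integer its boundary is quadratic, and bounds a free module. These boundaries and the hyperbolic torsion complexes realize all of $\cH_\ell(\Gamma)$.
\end{proof}

\begin{lemma}\label{lem: odd}
Let $C$ be a Poincar\'e complex of dimension $3\md4$ over $\Zhat_\ell\Gamma$, which bounds roundly over $\Qhat_\ell\Gamma$.
\begin{enumerate}
\item If $C$ bounds $E$, then $[E]$ is self-dual, and $\langle E,\chi\rangle$ is even for every irreducible symplectic $\chi$.
\item If $\ell$ is odd and the $\ell$-Sylow subgroup $N$ is normal, then $C$ bounds roundly.
\end{enumerate}
\end{lemma}

\begin{proof}
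Glue $E\otimes\bQ$ to a round null-cobordism. The resulting closed complex shows that $[E\otimes\bQ]$ is a difference of orthogonal representations, which proves (1).

For (2), a null-cobordism $E$ exists by (F2), since $2$ is invertible. The simple $\overline{\bF}_\ell\Gamma$-modules are the reductions of the irreducible characters $\chi$ of $\Gamma/N$, and reduction preserves their types. The projective cover corresponding to $\chi$ has multiplicity $\langle E,\chi\rangle$ in $[E]$, and this is even in the symplectic case. Every other self-dual indecomposable projective has a non-singular form, lifted from its simple quotient. So $[E]$ can be cancelled by adding closed complexes.
\end{proof}

Let $D$ be a symmetric Poincar\'e complex of dimension $3\md4$ over $\Zhat_2\Gamma$, which bounds roundly over $\Qhat_2\Gamma$. By (F3) it is roundly cobordant to a torsion complex $T$, and we define
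$$\delta(D)=[T]\in\cT_2(\Gamma)/\cH_2(\Gamma).$$
By Lemma \ref{lem: herm}, $\delta$ is well-defined and additive. It commutes with group homomorphisms, restriction to subgroups, and projection onto self-dual sums of blocks. It is unchanged when the symmetric structure is multiplied by a unit of $\Zhat_2$, and $2\delta(D)=0$ because $[T]$ is self-dual. In particular, $\delta$ is defined for complexes over $\bZ\Gamma$, and is a bordism invariant of oriented manifolds over $B\Gamma$.

We call an element of $\bigoplus_\ell\cT_\ell(\Gamma)$ \emph{negligible} if its image in $K_0(\bZ\Gamma)$ is the class of a quadratic Poincar\'e complex of dimension $3\md4$. The negligible elements form a subgroup, and are preserved by induction. They include each $\cH_\ell(\Gamma)$, and the elements $\sum_\ell\partial_\ell h$ with $h\in K_1(\bQ\Gamma)$, whose image is zero.

Tensor product gives pairings $K_0(\Zhat_\ell H)\otimes\cT_\ell(H')\to\cT_\ell(H\times H')$. By (F1), a class of rank zero over an integral group ring comes from a torsion complex, and vanishes at each prime. Therefore
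\begin{equation}\label{eq: rankzero}
x\otimes y=0\in K_0(\bZ[H\times H'])\quad\text{if $x$ and $y$ have rank zero.}
\end{equation}

\begin{theorem}\label{thm: product}
Let $C$ be a quadratic Poincar\'e complex over $\bZ H$, and $D$ a symmetric Poincar\'e complex over $\bZ H'$, both of dimension $3\md4$.
\begin{enumerate}
\item $C\otimes D$ bounds a complex of rank zero.
\item Suppose that $H$ is $2$-hyperelementary, that $C\otimes\Zhat_2$ bounds $E$, and that $t\in\cT_2(H')$ represents $\delta(D)$. If $[E]\cdot t$ is negligible, then $C\otimes D$ represents zero in $L_2^h(\bZ[H\times H'])$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (F3) there is a cobordism $B$ of rank zero from $D$ to a torsion complex $\bigoplus T_\ell$. Since $C$ has rank zero by duality, $C\otimes B$ is round by \eqref{eq: rankzero}. By (F2), $C\otimes\Zhat_\ell$ bounds some $E_\ell$, and then $C\otimes T_\ell$ bounds the torsion complex $E_\ell\otimes_{\Zhat_\ell}T_\ell$. Hence $C\otimes D$ bounds a complex whose class is the image of $\sum_\ell[E_\ell]\cdot[T_\ell]$. This proves (1).

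In (2) we take $E_2=E$, and take $E_\ell$ to be round for $\ell$ odd, by Lemma \ref{lem: odd}. The first part of that lemma shows that $[E]\cdot\cH_2(H')\subseteq\cH_2(H\times H')$, so $[E]\cdot[T_2]$ is negligible. After adding a closed complex, the null-cobordism is round, and hence homotopy equivalent to a free one.
\end{proof}

\section{Swan complexes and smooth structures}

Let $G$ have period dividing $n+1$, with $n\geq3$. Each generator of $H^{n+1}(G;\bZ)$ is the $k$-invariant of a \emph{Swan complex}: a finitely dominated Poincar\'e complex $X$ with fundamental group $G$ and $\widetilde X\simeq S^n$ (see \cite{swan1}, \cite[Thm.~2.2]{tw}). We write $X(H)=\widetilde X/H$. The next lemma is essentially contained in \cite[\S3]{mtw}. We give the proof because we need it in every dimension.

\begin{lemma}\label{lem: normal}
Let $S$ be a $2$-Sylow subgroup of $G$. There is a Swan complex $X$, and a smooth degree one normal map $f\colon M\to X$, whose covering over $X(S)$ is normally cobordant to a homotopy equivalence from a linear space form $S^n/S$. If $n\equiv3\md4$, we may assume that $S$ acts by a multiple of an embedding $S\subset SU(2)$.
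\end{lemma}

\begin{proof}
For each $p$, choose a free unitary action on $S^n$ of a $p$-Sylow subgroup $S_p$, of the stated form for $S_2=S$. Since $H^{n+1}(G;\bZ)=\bigoplus_pH^{n+1}(S_p;\bZ)$, we can choose $X$ with degree one equivalences $S^n/S_p\simeq X(S_p)$.

Both $G/O$ and $B(G/O)$ represent terms of a cohomology theory \cite{bv}, so restriction to a covering of degree prime to $p$ is $p$-locally injective. The obstruction in $[X,B(G/O)]$ therefore vanishes, and $X$ has a normal invariant. Let $a_p\in[X(S_p),G/O]$ be its difference from the linear one. We must show that $a_2$ extends over $X$, and this can be checked at each prime.

At an odd prime $p$, the elements $a_2$ and $a_p$ agree on $\widetilde X$. Deck transformations are homotopic to the identity, so the element $[G:S_p]^{-1}\tr(a_p)$, defined by transfer, agrees with $a_2$ on $\widetilde X$. It therefore does so on $X(S)$.

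At the prime $2$, the double coset formula shows that it is enough for $a_2$ to be stable. Suppose that $y,y'\in S$ are conjugate in $G$. If $S$ is cyclic or $y$ does not have order $4$, then $\langle y\rangle=\langle y'\rangle$ is normal in $S$ and its automorphism group is a $2$-group, so $y$ and $y'$ are conjugate in $S$. In the remaining case both have trace zero. Hence our representation and its conjugate are isomorphic on each $S\cap S^g$. Equivariant maps of degree one from a free linear sphere to $\widetilde X$ are equivariantly homotopic. The two linear normal invariants on $X(S\cap S^g)$ therefore agree, and $a_2$ is stable.
\end{proof}

Now choose $f_i\colon M_i\to X_i$ as in the lemma for $G_1,\dots,G_k$, with $k\geq2$, and put $G=\prod G_i$ and $f=\prod f_i$. By \eqref{eq: rankzero}, $\prod X_i$ is homotopy equivalent to a finite complex. So $f$ has a surgery obstruction $\sigma_*(f)\in L^h_{kn}(\bZ G)$. Let $C_i$ be the quadratic kernel of $f_i$, and let $C(-)$ denote the symmetric complex of a Poincar\'e space. Ranicki's composition and product formulas \cite[II, \S4 and \S8]{ats} identify the kernel of $f$, up to homotopy equivalence, with
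\begin{equation}\label{eq: kernel}
\bigoplus_iC(M_1)\otimes\dots\otimes C(M_{i-1})\otimes C_i\otimes C(X_{i+1})\otimes\dots\otimes C(X_k).
\end{equation}
The group $L^h_*(\bZ G)$ is detected by restriction to $2$-hyperelementary subgroups \cite{dress}, \cite{wallherm}. Each of these lies in the product of its projections. Hence $\sigma_*(f)=0$ if it vanishes on all products $\prod H_i$ with $H_i\subseteq G_i$ a $2$-hyperelementary subgroup.

\begin{lemma}\label{lem: standard}
If $\sigma_*(f)=0$, then $G$ acts freely, smoothly and homologically trivially on the standard product $(S^n)^k$.
\end{lemma}

\begin{proof}
Surgery gives a closed smooth manifold $W\simeq\prod X_i$. Its covering for a $2$-Sylow subgroup $S$ is normally cobordant to a product of linear space forms. Let $\theta\in L^h_{kn+1}(\bZ S)$ be the obstruction of this cobordism. If $\Res\theta=0$ in $L_{kn+1}(\bZ)$, then $\widetilde W$ is diffeomorphic to $(S^n)^k$. By Wall realization \cite[\S10]{wallbook}, we can change $W$ so as to alter $\Res\theta$ by any element restricted from $G$.

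There is nothing to prove if $kn+1$ is odd. Suppose that $kn+1\equiv2\md4$. If $S\neq1$, then restriction from $S$ factors through $L_2(\bZ[\cy2])\to L_2(\bZ)$. This map is zero, since its source is induced from $L_2(\bZ)=\cy2$ \cite[13A.1]{wallbook}. If $S=1$, then restriction from $G$ is onto.

Finally, $L_0^h(\bZ G)\to L_0(\bZ)$ is always onto. For each $\ell$ dividing $|G|$, choose a matrix in $SL_8(\Zhat_\ell)$ carrying the hyperbolic form to $E_8$. Apply it to $(\Zhat_\ell G)^8$ through the trivial factor of $\Qhat_\ell G$, using the identity on the other factors. These local lattices define a lattice in $(\bQ G)^8$, which is stably free because all the determinants are $1$. It is even and unimodular for the form which is $E_8$ on the trivial factor and hyperbolic elsewhere, and this form has signature $8$.
\end{proof}

\section{Semicharacteristics and linking forms}

Let $\cM$ be an $R\Gamma$-lattice with an invariant unimodular alternating form $\Omega$. We call $\cM$ \emph{split} if $\cM=\bigoplus_{\alpha\in\mathcal J}\cM_\alpha$, where $\mathcal J$ is a $\Gamma$-set with an equivariant free involution $\alpha\mapsto\bar\alpha$, we have $g\cM_\alpha=\cM_{g\alpha}$, and $\Omega$ pairs $\cM_\alpha$ only with $\cM_{\bar\alpha}$. This property is preserved by pullback along homomorphisms. Our examples will be the eigenspace decompositions for a normal abelian subgroup of odd order with no fixed vectors.

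Write $\len$ for length over $R$, and $\chi_{1/2}$ for the sum modulo $2$ of the Betti numbers below the middle dimension. Part (1) below is a form of Lee's bordism invariance \cite{lee}. The proof uses an idea of Browder and Livesay \cite{bl}.

\begin{lemma}\label{lem: split}
Let $U$ be a compact oriented topological manifold over $B\Gamma$, and let $\cM$ be split.
\begin{enumerate}
\item If $R$ is a field of characteristic $2$ and $\dim U\equiv0\md4$, then $\chi_{1/2}(\partial U;\cM)=0$.
\item Let $R$ be a $2$-adic ring of integers, and $\dim U=2n+1$ with $n$ odd. If $H_*(U;\cM)$ is finite, then
$$\sum_i\len H_i(U;\cM)\equiv\sum_{i<n}\len H_i(\partial U;\cM)\md2 .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $(U,\partial U)$ by a homotopy equivalent finite simplicial pair \cite{ks}, and let $\widetilde U$ be its $\Gamma$-covering. The group $\Gamma\times\cy2$ acts freely on $\widetilde U\times\mathcal J$. The equivariant acyclic carrier theorem therefore gives diagonal approximations $\Delta_\alpha$ on the chains of $\widetilde U$, with $g\Delta_\alpha=\Delta_{g\alpha}g$, such that $\Delta_{\bar\alpha}$ is the transpose of $\Delta_\alpha$. This family is $\Gamma$-homotopic to a constant family. So the usual cup product is represented on cochains by
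$$a\cup b=\sum_\alpha\Omega(a_\alpha\otimes b_{\bar\alpha})\circ\Delta_\alpha,$$
and this product satisfies $a\cup b=-(-1)^{|a||b|}\,b\cup a$ exactly.

In (1), the terms for $\alpha$ and $\bar\alpha$ in $a\cup a$ cancel, so the intersection form has even rank. Also $\chi(U;\cM)$ is even, since $\dim\cM$ is even. The exact sequence of the pair shows that $\chi_{1/2}(\partial U;\cM)$ is the sum of these two numbers.

In (2), duality gives $\len H_i(U)=\len H_{2n-i}(U,\partial U)$. By the exact sequence of the pair, the two sides differ modulo $2$ by the length of the image of $H_n(U)\to H_n(U,\partial U)$. This image is the quotient of $H^{n+1}(U,\partial U)$ by the radical of the linking form. The linking form is $\langle a\cup db,[U]\rangle$ modulo $R$, where $a$ and $b$ are rational relative $n$-cochains with integral coboundaries. Since $n$ is odd,
$$0=\langle d(a\cup a),[U]\rangle=-2\langle a\cup da,[U]\rangle$$
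in the fraction field of $R$. Thus the linking form is alternating, and its non-singular quotient has even length.
\end{proof}

Suppose that $\Gamma=A\rtimes S$, with $|A|$ odd and $S$ a $2$-group. The retraction $\pi\colon\Gamma\to S\subseteq\Gamma$ is an idempotent $2$-local homology equivalence, so it induces the identity on $2$-local bordism. For any closed oriented smooth or topological manifold $c\colon M\to B\Gamma$, it follows that
\begin{equation}\label{eq: bordism}
\text{an odd multiple of $(M,c)\sqcup-(M,\pi c)$ bounds.}
\end{equation}

Now let $n\equiv3\md4$, and let $H=\cy m\rtimes P$ be a $2$-hyperelementary subgroup of a periodic group. Let $M\to X$ denote the covering for $H$ of the map in Lemma \ref{lem: normal}, and let $C$ be its kernel.

For a set $I$ of primes dividing $m$, let $m_I$ be the $I$-part of $m$. Put $H_I=\cy{m_I}\rtimes P$, and let $P_I$ be the kernel of the action on $\cy{m_I}$. We call $I\neq\emptyset$ \emph{special} if $H_I$ has dihedral type, or if $H_I$ has Lee type and $n\equiv3\md8$. A non-empty subset of a special set is special, with the same kernel.

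The \emph{support} of a character $\omega$ of $\cy m$ is the set $I$ of primes dividing its order, and then its stabilizer is $P_I$. The simple $\overline{\bF}_2H$-modules are the modules $V_\omega$ induced from $\omega$ on $\cy m\rtimes P_I$, one for each $P$-orbit. Their projective covers are $\Ind_{\cy m}^H\omega$. Let $\Pi(H)\in K_0(\Zhat_2H)$ be the class which contains once each projective cover with $\omega$ of full support, and contains no others.

\begin{lemma}\label{lem: semichar}
After replacing $M$ by $M\,\sharp\,(S^1\times S^{n-1})$ if necessary, $C\otimes\Zhat_2$ bounds a complex of class $\sum_{I\ \mathrm{special}}\Ind_{H_I}^H\Pi(H_I)$. If $m>1$ and the set of all primes dividing $m$ is not special, then the summand of $C\otimes\Zhat_2$ of full support bounds roundly.
\end{lemma}

\begin{proof}
Take any quadratic null-cobordism $E$. The multiplicity of the projective cover of $V_\omega$ in $[E]$ is $\chi(E;V_\omega)$. If $V_\omega$ is self-dual, this is congruent to $\chi_{1/2}(C;V_\omega)$, because the intersection form of a quadratic pair is alternating in characteristic $2$. A self-dual indecomposable projective whose simple quotient has unitary type carries a non-singular quadratic form, by lifting. We can therefore replace $[E]$ by any self-dual class with the same parities at the self-dual $V_\omega$. The connected sum allows us to make the parity even for $\omega=1$.

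Let $V=V_\omega$ be self-dual, with support $J\neq\emptyset$. Then $V$ is split and $H_*(X;V)=0$. By \eqref{eq: bordism} and Lemma \ref{lem: split},
$$\chi_{1/2}(C;V)=\chi_{1/2}(M;V)=\chi_{1/2}(M;\pi^*V)=\chi_{1/2}(X;\pi^*V).$$
The last equality holds because $\pi_*E$ is free over $\Zhat_2P$ and $\dim V$ is even. The right side is $\sum_{i\leq(n-1)/2}\dim H_i(P_J;\bF_2)$. These Betti numbers are $1,0,0,\dots$ for the trivial group, $1,1,1,\dots$ for a non-trivial cyclic group, and $1,2,2,1$ repeated for a quaternion group. So the parity is odd exactly when $J$ is special.

The multiplicity for $V_\omega$ in $\Ind\Pi(H_I)$ is $[P_I:P_J]$ if $I\subseteq J$, and zero otherwise. If $J$ is special, the sum over special $I$ is $2^{|J|}-1$. If $J$ is not special, every term is even. The proposed class therefore has the correct parities, and both statements follow.
\end{proof}

\section{Calculations for quaternion groups}

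Let $Q=\langle g,j\rangle$ be a quaternion group, with $g$ of order $|Q|/2$ and central involution $z$. Let $\psi$ be a faithful irreducible character, and put $\lambda=\psi(g)$ and $\varpi=2+\lambda$. All the characters of $Q$ are real. The symplectic ones are the faithful ones, and these are Galois conjugate over $\Qhat_2$.

From now on $R$ is a finite unramified extension of $\Zhat_2$, with residue field $\bF$. The ring $R[\lambda]$ is totally ramified over $R$, with uniformizer $\varpi$. We will use the units
\begin{equation}\label{eq: units}
y=1+c(1+g)^ij\in(RQ)^\times,\qquad\Det_\psi(y)=1+c^2\varpi^i\qquad(c\in R,\ i\geq1).
\end{equation}
Since $\bF$ is perfect, their determinants generate $R[\lambda]^\times$ modulo squares.

If $R$ has even degree, then $\psi$ is afforded by a lattice $\cL$ of rank two over $R[\lambda]$. The sublattices $\cL_i=(1+g)^i\cL$ are invariant, with $\cL_i/\cL_{i+1}=\bF$ and $\cL_2=\varpi\cL$. For a second quaternion group $Q'$ with lattice $\cL'$, define the $(Q\times Q')$-lattice
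$$\cM_0=\ker(\cL\oplus\cL'\to\bF),$$
using any identifications of $\cL/\cL_1$ and $\cL'/\cL'_1$ with $\bF$. Write $\nu(G;\cM)$ for the sum $\sum_{i<n}\len H_i(G;\cM)$ modulo $2$.

\begin{lemma}\label{lem: nu}
The series $\sum_i\len H_i(Q;\cL)s^i$ equals $\Phi=(1+s+s^2)/(1-s^4)$. If $n\equiv3\md8$, then
$$\nu(Q;\cL)=\nu(Q\times Q';\cL)=\nu(Q\times Q';\cM_0)=1 .$$
\end{lemma}

\begin{proof}
By periodicity we may compute on $S^3/Q$. There $H_3=0$, and $H_0$ has length one because $\det(1-g)$ is a uniformizer. By duality $H_2$ has length one. The alternating sum of the lengths is independent of the lattice. After adjoining an eigenvalue of $g$, which doubles lengths, we can use a lattice induced from $\langle g\rangle$. The lens space $S^3/\langle g\rangle$ then gives the sum $2$. So the original alternating sum is $1$, and $H_1$ has length one. This proves the formula for $\Phi$, and that $\nu(Q;\cL)=1$.

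The series for $H_*(Q;\bF)$ is $(1+s)\Phi$. By the K\"unneth theorem, the series for $Q\times Q'$ with coefficients in $\cL$ and $\bF$ are $(1+s)\Phi^2$ and $(1+s)^2\Phi^2$. To find $\nu$, divide by $1-s$ and take the coefficient of $s^{n-1}$. Since $\Phi(s)^2\equiv\Phi(s^2)\md2$, the result is $1$ in both cases.

These series also show that $H_*(\cL_i)\to H_*(\cL_i/\cL_{i+1})$ is injective, for both $Q$ and $Q\times Q'$. The connecting maps from $H_*(\cL/\cL_1)$ to $H_{*-1}(\cL_1)$ and to $H_{*-1}(\cL_1/\cL_2)$ thus have the same kernel. Hence $H_*(\cL)$ and $H_*(\cL/\cL_2)$ have the same image in $H_*(\bF)$, and we can compute this image by the K\"unneth theorem over $\bF$. It follows that the cokernel of
$$H_*(Q\times Q';\cL\oplus\cL')\to H_*(Q\times Q';\bF)$$
is the tensor product of the cokernels for $Q$ and $Q'$. Its series is $(s\Phi)^2$, which has even coefficients in odd degrees. The long exact sequence for $\cM_0$ now gives $\nu(\cM_0)=\nu(\cL)+\nu(\cL')+\nu(\bF)=1$.
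\end{proof}

Let $u\in K_1(\Qhat_2Q)$ have the value $\varpi$ at $\psi$, and the value $1$ at the non-faithful characters.

\begin{lemma}\label{lem: spaceform}
Let $P\subset SU(2)$ be a finite $2$-group and $n\equiv3\md4$. If $P$ is quaternion and $n\equiv3\md8$, then $\partial_2u$ represents $\delta(S^n/P)$. Otherwise $\delta(S^n/P)=0$.
\end{lemma}

\begin{proof}
Let $P=Q$. By \eqref{eq: units}, $\partial_2h$ lies in $\cH_2(Q)$ exactly when $h(\psi)$ has even valuation. Let $T$ be a torsion complex roundly cobordant to $C(S^n/Q)$. Both are torsion complexes over the order $\Zhat_2Q/(1+z)$. The proof of Lemma \ref{lem: herm} applies to this order, and shows that their torsions at $\psi$ have valuations of the same parity. By Lemma \ref{lem: nu} this is the parity of $(n+1)/4$.

A cyclic $P$ lies in a quaternion subgroup $Q\subset SU(2)$, and every element of $K_1(\Qhat_2Q)$ restricts to a hermitian function for $P$.
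\end{proof}

\section{The surgery obstruction}

We return to the notation of Lemma \ref{lem: semichar}. When $P$ is quaternion, let $t(H)\in\cT_2(H)$ be the part of $\Ind_P^H\partial_2u$ of full support. In particular, $t(P)=\partial_2u$.

\begin{lemma}\label{lem: delta}
If $P$ is cyclic or $n\equiv7\md8$, then $\delta(M)=\delta(X)=0$. Otherwise
$$\delta(M)=\Ind_P^Ht(P),\qquad\delta(X)=\Ind_P^Ht(P)+\sum_{J\ \mathrm{special}}\Ind_{H_J}^Ht(H_J).$$
\end{lemma}

\begin{proof}
Put $t=\delta(S^n/P)$. The odd degree covering $X(P)\to X$ identifies $\pi_*C(X)$ with $C(S^n/P)$ over $\Zhat_2P$, up to multiplying the symmetric structure by $m$. So $\pi_*\delta(X)=t$. Since $\pi_*C$ bounds a free complex over $\Zhat_2P$, we also have $\pi_*\delta(M)=t$. Now \eqref{eq: bordism} gives $\delta(M)=\Ind t$.

Let $e_J\in\Zhat_2H$ be the idempotent for the characters whose support contains $J$. Then $e=\sum_J(-1)^{|J|}e_J$ is the idempotent for $\omega=1$, and $(1-e)C(X)$ is acyclic. Hence
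$$\delta(X)=e\Ind_P^Ht=\sum_J\Ind_{H_J}^H\big(e_J\Ind_P^{H_J}t\big).$$
For $J\neq\emptyset$, the first paragraph applied to $H_J$ identifies the term in parentheses with $e_J\delta(M(H_J))$. This is $\delta$ of the full support summand of the kernel over $H_J$. By Lemma \ref{lem: semichar} it vanishes unless $J$ is special. Now apply Lemma \ref{lem: spaceform}.
\end{proof}

Let $\Gamma=H\times H'$ be critical, and write $\Gamma=A\rtimes S$ with $A=\cy m\times\cy{m'}$ and $S=P\times P'$. Let $\eta=\omega\otimes\omega'$ be a character of $A$ with both factors of full support. The irreducible characters of $\Gamma$ over $\eta$ are
$$\chi(\eta,\phi,\phi')=\Ind(\omega\otimes\phi)\otimes\Ind(\omega'\otimes\phi'),$$
where $\phi$ and $\phi'$ are irreducible characters of $P_0$ and $Q$. The triple is unique up to conjugation by $S$.

The character $\Ind(\omega\otimes1)$ is orthogonal. In the Lee case, $\Ind(\omega\otimes\phi)$ is real exactly when $\phi$ extends to a character $\tilde\phi$ of $P$, and then it equals $\Ind(\omega\otimes1)\otimes\tilde\phi$. So it is symplectic exactly when $\phi$ is a faithful character of the quaternion group $P_0$. In particular, $\phi(1)=2$ whenever $\Ind(\omega\otimes\phi)$ is symplectic.

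\begin{lemma}\label{lem: negligible}
If all the critical subgroups of $\Gamma$ are admissible, then $\Pi(H)\cdot t(H')$ is negligible.
\end{lemma}

\begin{proof}
Let $\cX$ be the set of characters $\chi(\eta,1,\phi')$ with $\phi'$ faithful. They are real, and their fields of values are unramified over $\bQ(\lambda)$ at $2$. For an equivariant function $b$ on $\cX$, put
$$\hat b\big(\chi(\eta,\phi,\phi')\big)=b\big(\chi(\eta,1,\phi')\big)^{\phi(1)}\quad\text{for $\phi'$ faithful},$$
and put $\hat b=1$ at all other irreducible characters. Then $\hat b$ agrees on complex conjugate characters, so $\hat b^2$ is hermitian.

The multiplicity of $\Ind(\omega\otimes\phi)$ in $\Pi(H)$ is $\phi(1)$. Hence $\Pi(H)\cdot t(H')=\partial_2\hat b_0$, where $b_0$ has the values $u(\Ind_Q^{P'}\phi')$. These are uniformizers of $\Qhat_2(\lambda)$. This is clear in case (I), and in case (II) they are norms of uniformizers from a ramified quadratic extension.

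\smallskip\noindent
\emph{Claim.} If $\ell\nmid mm'$, and $b(\chi)\in\Qhat_\ell(\chi)$ has even valuation for all $\chi\in\cX$, then $\partial_\ell\hat b\in\cH_\ell(\Gamma)$.

\smallskip
We may assume that $b$ takes unit values. For $\ell$ odd, $\Zhat_\ell\Gamma$ is a maximal order and $\partial_\ell\hat b=0$. For $\ell=2$, fix $\eta$ and let $R$ contain its values. A unit $y$ from \eqref{eq: units} acts by right multiplication on the projective $\Zhat_2\Gamma$-module $\Ind_A^\Gamma R_\eta$, and so defines $\kappa_y\in K_1(\Zhat_2\Gamma)$.

In case (II) we choose $g$ to be a square in $P'$. Then $P'$ fixes every irreducible character of $Q$ except the two linear ones with $g\mapsto-1$, and both of these send $y$ to $1$. So in either case $\Det_{\phi'}(y)$ depends only on the $P'$-orbit of $\phi'$. Extending scalars gives
$$\kappa_y\big(\chi(\eta,\phi,\phi')\big)=\prod_\sigma\Det_{\phi'}(\sigma y)^{\phi(1)},$$
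where $\sigma$ runs over the automorphisms of $R$ which preserve the $S$-orbit of $\eta$. Also $\kappa_y=1$ at characters which do not lie over a Galois conjugate of $\eta$.

Thus $\kappa_y=\hat b_yh$, where $b_y$ is the restriction of $\kappa_y$ to $\cX$, and $h$ is supported where $\phi'$ is not faithful. The formula shows that $h$ agrees on conjugate characters. A symplectic character in its support has $\phi(1)=2$, so $h$ is hermitian. Since $\partial_2\kappa_y=0$, we get $\partial_2\hat b_y\in\cH_2(\Gamma)$. The function $b_y$ is supported on one Galois orbit, where its value is the norm of $\Det_\psi(y)$ from an unramified extension. These norms generate the units modulo squares, and varying $\eta$ proves the claim.

\smallskip
Let $\Gamma_0\subseteq\Gamma$ be the critical subgroup obtained by replacing $m$ and $m'$ by their largest square-free divisors, and choose $\beta\in F(\Gamma_0)$ as in the definition of admissibility. We have $F(\Gamma_0)\subseteq\bQ(\chi)$ for all $\chi\in\cX$. Define a global equivariant function $b$ by assigning $\beta$ to one member of each Galois orbit in $\cX$. Then $\hat b\in K_1(\bQ\Gamma)$ by total positivity.

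At the primes $\ell\mid mm'$, the function $b$ is a square. The claim applies to $b$ at the other odd primes, and to $b_0/b$ at $2$. Therefore $\partial_2\hat b_0-\sum_\ell\partial_\ell\hat b$ lies in $\bigoplus_\ell\cH_\ell(\Gamma)$, and $\partial_2\hat b_0$ is negligible.
\end{proof}

\begin{theorem}\label{thm: existence}
If $n\equiv3\md4$ and condition \textup{(c)} of Theorem A holds, then $\sigma_*(f_1\times f_2)=0$.
\end{theorem}

\begin{proof}
Restrict to a product $H\times H'$ of $2$-hyperelementary subgroups, with normal maps $M\to X$ and $M'\to X'$ and kernels $C$ and $C'$. Order the factors so that $P'$ is cyclic if either $2$-Sylow subgroup is cyclic, and so that $|P'|\leq|P|$ otherwise. Make the connected sums required by Lemma \ref{lem: semichar}, which do not change the normal cobordism classes. By \eqref{eq: kernel} the obstruction is represented by
$$\big(C\otimes C(X')\big)\oplus\big(C(M)\otimes C'\big).$$
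We apply Theorem \ref{thm: product} to each summand, using Lemmas \ref{lem: semichar} and \ref{lem: delta}.

The first summand vanishes if $\delta(X')=0$. Otherwise $n\equiv3\md8$ and both $P$ and $P'$ are quaternion. Then $[E]\cdot t$ is a sum of elements induced from the classes $\Pi(H_I)\cdot t(H'_J)$, with $I$ special and $J$ empty or special. Each $H_I\times H'_J$ is critical, so these classes are negligible by Lemma \ref{lem: negligible}.

The second summand vanishes if $\delta(M)=0$. Otherwise $n\equiv3\md8$ and $P$ is quaternion. The classes which now occur are $\Pi(H'_I)\cdot t(P)$, with $I$ special. Each $H'_I\times P$ is critical of type (I), so these are also negligible.
\end{proof}

\section{Reidemeister torsion of a bordism}

\begin{theorem}\label{thm: necessity}
Let $n\equiv3\md8$. If a critical group $\Gamma$ acts freely and homologically trivially on a closed topological manifold $\widetilde W\simeq S^n\times S^n$, then $\Gamma$ is admissible.
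\end{theorem}

The proof occupies this section. Write $\Gamma=A\rtimes S$ as before, and let $c\colon W\to B\Gamma$ classify the action. Let $z_0$ be the involution of $Q$ in case (I), and the product of the involutions of $P$ and $P'$ in case (II). It is central, and we put $\varepsilon=(1-z_0)/2$.

\subsection*{An acyclic bordism}
By \eqref{eq: bordism}, an odd multiple of $(W,c)\sqcup-(W,\pi c)$ bounds an oriented manifold $U$ over $B\Gamma$. Since $z_0$ acts trivially on $H_*(\widetilde W)$ and is fixed by $\pi$, the $\varepsilon$-part of the chain complex of $\partial\widetilde U$ is acyclic after inverting $2$. Write $H^\varepsilon_*$ for the $\varepsilon$-part of the rational homology of the $\Gamma$-covering.

\begin{lemma}
We can choose $U$ with $H_*^\varepsilon(U)=0$.
\end{lemma}

\begin{proof}
We vary framings as in \cite[\S6]{km}. By surgery in the interior \cite{ks}, we may assume that $U\to B=B\Gamma\times BSTOP$ is $n$-connected. Since $H^\varepsilon_*(B)=0$, we have $H_i^\varepsilon(U)=0$ for $i<n$, and $H_n^\varepsilon(U)$ is spanned by the image of $\pi_{n+1}(B,U)$. If this group is non-zero, choose an embedded $S^n\times D^{n+1}$ with non-zero class, and let $U_0$ be its exterior.

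Put $\cA=\varepsilon\bQ\Gamma$. The new boundary component has $H_n^\varepsilon=\cA x\oplus\cA\mu$, where $x$ is a longitude and $\mu$ is a meridian. The kernel $K$ of the map to $H_n^\varepsilon(U_0)$ is a Lagrangian, so the image has dimension $\dim\cA$. The image of $\cA\mu$ is strictly smaller, because $x$ is non-zero in $H_n^\varepsilon(U)=H_n^\varepsilon(U_0)/\cA\mu$.

The intersection number of $a(x+2r\mu)$ and $b(x+2r'\mu)$ is $\pm2(r-r')\langle a,b\rangle$, for the standard inner product on $\bQ\Gamma$. The subspaces $\{a:a(x+2r\mu)\in K\}$ are therefore mutually orthogonal, and one of them is zero. Since $n$ is odd, the corresponding $x+2r\mu$ is the longitude of another framing. Surgery with this framing kills the whole image, and so lowers $\dim H_n^\varepsilon$. The map to $B$ remains $n$-connected, since it is so on $U_0$. We repeat until $H_n^\varepsilon=0$, and apply duality.
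\end{proof}

Let $\tau\in K_1(\cA)\subseteq K_1(\bQ\Gamma)$ be the Reidemeister torsion of a finite complex homotopy equivalent to $U$. Let $\Sigma$ be the disjoint union of the sets of non-trivial Sylow subgroups of $\cy m$ and of $\cy{m'}$. For $I\subseteq\Sigma$, let $\pi_I$ be the endomorphism of $\Gamma$ which kills the members of $I$, and is the identity on $S$ and on the other members. Thus $\pi_\Sigma=\pi$. For an irreducible symplectic character $\chi$ on which $z_0$ acts as $-1$, define
$$\beta(\chi)=\prod_{I\subseteq\Sigma}\tau(\pi_I^*\chi)^{(-1)^{|I|}}\in\bQ(\chi).$$
This is totally positive, since each $\pi_I^*\chi$ is the character of a quaternionic representation.

\subsection*{Odd primes}
Let $\ell$ be odd. Then $\varepsilon C(\widetilde U)\otimes\Zhat_\ell$ is a closed torsion Poincar\'e complex of dimension $3\md4$. By Lemmas \ref{lem: odd} and \ref{lem: herm}, we can write $\tau=h\kappa$ in $K_1(\Qhat_\ell\Gamma)$, where $h$ is hermitian and $\kappa$ comes from $K_1(\Zhat_\ell\Gamma)$.

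Each $h(\pi_I^*\chi)$ is a square in $\Qhat_\ell(\chi)$. Indeed, the orthogonal constituents have even multiplicity, the non-real ones occur in pairs on which $h$ agrees, and a Galois orbit of symplectic constituents contributes the norm of a square. Each $\kappa(\pi_I^*\chi)$ is a unit, whose residue depends only on the composition factors modulo $\ell$. These factors do not change when an $\ell$-group is added to $I$. So if $\ell\mid mm'$, the alternating product of these units has residue $1$, and is a square.

Hence $\beta(\chi)$ has even valuation at all odd primes, and is a local square at the primes dividing $mm'$.

\subsection*{The prime two}
Choose $\omega$ and $\omega'$ faithful. In case (I), put $\chi_1=\chi(\eta,1,\psi)$ and $\beta=\beta(\chi_1)$. In case (II), put also $\chi_2=\chi(\eta,\psi_0,1)$, with $\psi_0$ a faithful irreducible character of $P_0$, and let
$$\beta=\beta(\chi_1)\cdot N_{\bQ(\chi_2)/\bQ(\chi_1)}\beta(\chi_2).$$
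Here $\bQ(\chi_1)=F(\Gamma)$, and $\bQ(\chi_2)$ is an extension of this field, totally ramified over $2$, because $|P|\geq|P'|$. The properties already proved are preserved by norms. It remains to show that $\beta$ has odd valuation at each prime $v$ over $2$.

Fix an embedding of $\overline\bQ$ in $\overline\bQ_2$ which induces $v$. Let $R$ have even degree and contain the values of $\eta$. We construct a split $R\Gamma$-lattice $\cM$. A form over $R[\lambda]$ will be regarded as a form over $R$ by dividing by a generator of the different and taking the trace, which preserves dual lattices.

Let $\cP$ be the $R$-lattice for $\Ind(\omega\otimes1)$ with a basis of eigenvectors permuted by $P$. Pairing conjugate eigenvectors gives it an invariant unimodular symmetric form. In case (I) we take $\cM=\cP\otimes_R\cL$, with the determinant form on $\cL$.

In case (II), write $P=\langle x,j\rangle$ and $P_0=\langle g,j\rangle$, with $g=x^2$. Let $\cL$ now be a lattice for $\psi_0$, and let $\cN=\cL\oplus x\cL$ be the lattice for $\Ind(\omega\otimes\psi_0)$. Define an alternating form on $\cN\otimes\bQ$, zero on both summands, by
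$$\Omega(a,xb)=\det(a,\theta b),\qquad\theta=(1+g^{-1})^{-1}.$$
It is invariant, because $\bar\theta g=\theta$ and $\theta x^{-1}qx=q\theta$ for $q\in P_0$. The dual lattice is $\cN^\vee=\cL_1\oplus x\cL_1$, so $\cN/\cN^\vee=V_\omega$. Define $\cL'$, $\cN'$ and $\cP'$ for $H'$ in the same way.

The lattices $\cN\otimes\cP'$ and $\cP\otimes\cN'$ afford $\chi_2$ and $\chi_1$. Their discriminant forms are invariant forms on the same absolutely simple module $V_\omega\otimes V_{\omega'}$, so they are proportional. Every element of $\bF$ is a square, so there is an equivariant anti-isometry between them. Let $\cM$ be the preimage of its graph in $(\cN\otimes\cP')\oplus(\cP\otimes\cN')$. This lattice is unimodular, and its $\eta$-eigenspace is $\cM_0=\ker(\cL\oplus\cL'\to\bF)$.

In both cases $\cM$ is split by the eigenspaces of $A$. Its restriction to $S$ is induced from the $\eta$-eigenspace, which is a lattice for $P_0\times Q$. By Lemma \ref{lem: nu}, $\nu(S;\cM)=1$. Since $\widetilde W$ is $(n-1)$-connected and $|A|$ is odd,
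$$\sum_{i<n}\len H_i(W;\pi^*\cM)\equiv\nu(S;\cM)=1\md2 .$$
For $I\neq\Sigma$ we have $H_*(W;\pi_I^*\cM)=0$, because $A$ acts trivially on $H_*(\widetilde W)$ and has no fixed vectors in $\pi_I^*\cM$.

Up to sign, the valuation of a torsion is the alternating sum of the lengths of the homology groups. This sum is the same for commensurable lattices, since $U$ has Euler characteristic zero. By Lemma \ref{lem: split},
$$v(\beta)\equiv\sum_{I\subseteq\Sigma}\sum_i\len H_i(U;\pi_I^*\cM)\equiv\sum_{I\subseteq\Sigma}\sum_{i<n}\len H_i(\partial U;\pi_I^*\cM)\md2 .$$
Each copy of $(W,\pi c)$ contributes $1$ for every $I$, and the number of subsets $I$ is even. Each copy of $(W,c)$ contributes $1$ for $I=\Sigma$ only. The number of copies is odd, so $v(\beta)$ is odd. This completes the proof of Theorem \ref{thm: necessity}.

\section{The proofs of Theorems A and C}

\subsection*{Necessity}
Suppose that a non-trivial product $G=\prod G_i$ acts freely and homologically trivially on a closed manifold homotopy equivalent to $(S^n)^k$. By the Lefschetz theorem, $n$ is odd. Consider the transgressions in $H^{n+1}(G;\bZ)$ of the $k$ generators. On any subgroup of prime order, one of them must be non-zero. Otherwise the Borel spectral sequence for that subgroup would collapse, and the orbit space would have cohomology in infinitely many degrees.

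So $H^{n+1}(G_i;\bZ)\to H^{n+1}(\cy p;\bZ)$ is non-zero for every $\cy p\subseteq G_i$. For $p$ odd, the index of the centralizer of $\cy p$ in its normalizer must then divide $(n+1)/2$. If $G_i$ contains $Q(8)$, then $4$ must divide $n+1$. By Swan's formulas for the $p$-periods \cite{swan2}, the period of $G_i$ divides $n+1$.

Now assume (b) of Theorem A. A non-trivial element has Lefschetz number $2+(-1)^n\tr=0$, where $\tr$ is its trace on $H_n=\bZ^2$. For $n$ even it acts as $-1$, which forces $|G|\leq2$. For $n$ odd it acts trivially. The argument above and Theorem \ref{thm: necessity} now give (c). Clearly (a) implies (b).

\subsection*{Existence}
Assume that all the periods divide $n+1$. If $n=1$, the groups are cyclic and act linearly. For $n\geq3$, it is enough by Lemma \ref{lem: standard} to show that $\sigma_*(f)=0$.

Suppose that $n\equiv1\md4$. The period of a $2$-hyperelementary subgroup $H_i\subseteq G_i$ is a power of $2$ dividing $n+1$, so $H_i$ is cyclic. Then $\prod X_i(H_i)$ is homotopy equivalent to a product of lens spaces. The obstruction of a normal map between closed manifolds with finite fundamental group is detected on the $2$-Sylow covering (see \cite{wallform}, \cite[\S4]{mtw}), and there it vanishes by Lemma \ref{lem: normal}.

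Suppose that $n\equiv3\md4$. For $k=2$ we apply Theorem \ref{thm: existence}, and this completes the proof of Theorem A. For $k\geq3$, each summand of \eqref{eq: kernel} has the form $C_i\otimes D\otimes D'$, where $D$ is one of the other factors and $D'$ has rank zero. By Theorem \ref{thm: product}, $C_i\otimes D$ bounds a complex $E$ of rank zero. By \eqref{eq: rankzero}, $E\otimes D'$ is a round null-cobordism of the summand. This proves Theorem C.

\subsection*{The proof of Corollary B}
Let $\xi$ be a root of unity of order $|Q|$, with $\varpi=(\xi+\xi^{-1})^2$. If every prime $p\mid mm'$ satisfies $p\equiv\pm1\md{|Q|}$, then $\xi+\xi^{-1}\in\Qhat_p$ for these primes. So $\Gamma$ is admissible, with $\beta=\varpi$. This gives the existence statements in (1) and (2). For (1), note that there are no subgroups of Lee type, and that a group of dihedral type contains $D_p$ for each $p\mid m$.

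Suppose that $D_p\times Q(8)$ is admissible. Then $F=\bQ(\zeta_p+\zeta_p^{-1})$, and $\beta$ is a local norm from $\bQ(\zeta_p)$ at all the ramified places. By Artin reciprocity, the ideal $(2)$ of $F$ has trivial Artin symbol in this quadratic extension. Hence $2^{(p-1)/2}\equiv1\md p$, so $p\equiv\pm1\md8$. This proves (1).

Suppose that $D_p\times Q(2^r)$ is admissible, with $p\equiv3\md4$. Then $F$ has odd degree over $K=\bQ(\lambda)$. So $N_{F/K}(\beta)/\varpi$ is totally positive and generates the square of an ideal. By Weber's theorem the narrow class number of $K$ is odd, and this element is a square. Hence $\varpi$ is a square at the primes of $K$ over $p$. The Galois group of $\bQ(\xi+\xi^{-1})$ over $\bQ$ is a cyclic $2$-group, and we have shown that the decomposition group of $p$ does not contain its involution. So $p$ splits completely, and $p\equiv-1\md{2^r}$. This proves (2).

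In (3), both periods are $4$ and the $2$-Sylow subgroup of $SL_2(5)$ is $Q(8)$. It remains to exclude free actions which reverse orientation. The Euler characteristic shows that $n$ is odd. The orientation character must be the sign character of $D_3$, and its kernel acts trivially on homology. Thus $H^n$, localized at $3$, is the sum of the trivial and sign representations.

The two transgressions restrict on $\cy3\times\cy3$ to homogeneous polynomials of the same degree in $\bF_3[x,y]$, where $x$ and $y$ belong to the two factors. Both polynomials are even in $y$, since an element of $SL_2(5)$ inverts $\cy3$. One is even in $x$ and the other is odd, so one of them vanishes. The other is zero or a non-zero-divisor. The bottom row of the $E_\infty$-term is therefore the quotient of $H^*(\cy3\times\cy3;\bF_3)$ by a single element. This is infinite, which is impossible for a free action. \qed

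\begin{remark}
The existence proof for $k\geq3$ does not require equal dimensions. It gives a free smooth action of $\prod G_i$ on $S^{n_1}\times\dots\times S^{n_k}$ whenever each $n_i+1$ is divisible by $4$ and by the period of $G_i$.
\end{remark}

\begin{remark}
The vanishing of the circle bundle transfer asserted in \cite[Cor.~4.6]{ham} would give a free orientation-preserving action of $D_3\times Q(8)$ on $S^3\times S^3$. Corollary B shows that it cannot hold as stated. The argument given there establishes the required surjectivity only for the $2$-adic $L$-groups. We have not used the calculations of \cite{ham}, and its main theorem follows from Theorem A by taking $n+1$ divisible by $8$ and by both periods.
\end{remark}

\end{document}
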